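# Bounding the Error of the Arctangent Likelihood Ratio Estimator with a Single Gradient

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu (2022) estimates the arc length of the optimal ROC curve by fitting the arctangent of the likelihood ratio in a reproducing kernel Hilbert space. The main theorem of that work gives the fit a convergence rate $O_p(n^{-\beta/4})$, where $\beta\in(0,1]$ is a smoothness index. We give a short proof of this theorem for every $\beta\in(0,1]$. Strong convexity bounds the error by the gradient of the objective at one deterministic point, and this gradient is a centered sample mean plus a Taylor remainder. The proof needs no localized problem, empirical Hessian or uniform law of large numbers. It also removes one of the original hypotheses and, with less regularization, gives the rate $O_p(n^{-\beta/(2+2\beta)})$.

## 1 Introduction

An ROC curve records how well a score separates two distributions. Liu [2] showed that the arc length of the optimal curve is, up to an additive constant, an $f$-divergence. The variational method of Nguyen et al. [6] then leads to a kernel estimator of the arctangent of the likelihood ratio. The convergence rate of this estimator is the main theorem of [2], and its proof there relies on a uniform analysis of the empirical Hessian near the target.

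Rates for other kernel estimators are well understood. Sriperumbudur et al. [8] treat a quadratic objective under a range space assumption. Marteau-Ferey et al. [4] treat generalized self-concordant losses for $\beta\le 1/2$, and this line of analysis has been carried over to density ratios [11, 1]. These results do not cover Liu's estimator. Its sine and cosine losses are convex only on a data-dependent constraint set, and their curvature can vanish on the boundary of that set.

Can the rate be obtained without studying the empirical objective on a whole neighborhood? In this paper, we show that its gradient at one point is enough. Two of the ingredients are classical. One is the stability of a strongly convex problem, familiar from kernel methods [9, Chapter 5] and from regularized variational inequalities [7]. The other is comparison with the regularized solution of the linearized problem, a device from nonlinear inverse problems (see [5, 10]). What we add is the observation that Liu's feasibility assumption already bounds the probability of the region where the curvature is small. This controls the linearization error for all $\beta\in(0,1]$ at once. Appendices A and B contain the entire proof.

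## 2 Background

### 2.1 Arc Length of the Optimal ROC Curve

Let $\mathbb P_+$ and $\mathbb P_-$ be distributions on $\mathcal X$ with densities $p_\pm$ and expectations $\mathbb E_\pm$. By [2], the optimal ROC curve has length

$$
\sup_{v:\mathcal X\to[0,\pi/2]}\ \mathbb E_+[\sin v(x)]+\mathbb E_-[\cos v(x)],
$$

and the maximizer is $\operatorname{atan}(p_+/p_-)$. This formula motivates the estimator but is not used in the proof.

### 2.2 A Kernel Objective

We observe i.i.d. samples $X_\pm=\{x_i^\pm\}_{i=1}^{n_\pm}$ from $\mathbb P_\pm$ and put $n=\min(n_+,n_-)$. Let $\mathcal H$ be a separable reproducing kernel Hilbert space with a measurable feature map $\varphi$, so that $v(x)=\langle v,\varphi(x)\rangle$. As in the original theorem, $\|\varphi(x)\|\le1$ throughout. Define

$$
\ell(v)=-\frac1{n_+}\sum_{i=1}^{n_+}\sin v(x_i^+)-\frac1{n_-}\sum_{i=1}^{n_-}\cos v(x_i^-),\qquad J(v)=\ell(v)+\frac\lambda2\|v\|^2,
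$$

$$
\mathcal C=\{v\in\mathcal H:\ v(x)\in[0,\pi/2]\text{ for all }x\in X_+\cup X_-\}.
$$

The estimator is $\hat v=\operatorname{argmin}_{v\in\mathcal C}J(v)$.

The set $\mathcal C$ is closed, convex and contains $0$. Since $-\sin$ and $-\cos$ are convex on $[0,\pi/2]$, the continuous function $J$ is $\lambda$-strongly convex on $\mathcal C$. Hence $\hat v$ exists and is unique for every $\lambda>0$.

We write the expected gradient of the loss as

$$
m(v):=\mathbb E[\nabla\ell(v)]=-\mathbb E_+[\cos v(x)\,\varphi(x)]+\mathbb E_-[\sin v(x)\,\varphi(x)].
$$

## 3 Finite Sample Guarantee

The three assumptions below are those of [2]. Limits are taken as $n\to\infty$, and "with high probability" means with probability tending to one. As in [2], no relation between $n_+$ and $n_-$ is imposed. Appendix C considers sample sizes that follow a prescribed sequence.

**Assumption 1.** There is a unique $v^*\in\mathcal H$ with $m(v^*)=0$ and $v^*(x)\in[0,\pi/2]$ for all $x\in\mathcal X$.

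The model may be misspecified, so $v^*$ need not equal $\operatorname{atan}(p_+/p_-)$. The expected Hessian at $v^*$ is the self-adjoint operator

$$
\Sigma u=\mathbb E_+[\sin v^*(x)\,u(x)\,\varphi(x)]+\mathbb E_-[\cos v^*(x)\,u(x)\,\varphi(x)].
$$

Both weights lie in $[0,1]$, so $0\preceq\Sigma\preceq2I$.

**Assumption 2.** There is a decreasing sequence $\delta_n>0$ for which the following event has high probability: every $v$ with $\|v-v^*\|\le\delta_n$ satisfies $v(x)\in(0,\pi/2)$ at every $x\in X_+\cup X_-$.

We draw two consequences from this assumption. The first compares an unweighted second moment with the curvature $\Sigma$. The second enlarges the feasible ball.

**Proposition 1.** *Let Assumptions 1 and 2 hold.*

*(i) There is an integer $k_0\ge1$ such that, for all integers $k\ge k_0$ and all $u\in\mathcal H$,*

$$
Q(u):=\tfrac12\,\mathbb E_+\big[u(x)^2\|\varphi(x)\|\big]+\tfrac12\,\mathbb E_-\big[u(x)^2\|\varphi(x)\|\big]\ \le\ \frac{\langle u,\Sigma u\rangle}{\delta_k}+\frac{\|u\|^2}{k}.
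$$

*(ii) For each fixed integer $r\ge1$, the closed ball of radius $\delta_{\lceil n/r\rceil}$ around $v^*$ lies in $\mathcal C$ with high probability.*

Appendix A contains the proof. The last assumption is the range space condition.

**Assumption 3.** $v^*=\Sigma^\beta g$ for some $\beta\in(0,1]$ and $g\in\mathcal H$.

**Theorem 1 (Convergence Rate of $\hat v$).** *Let Assumptions 1–3 hold, and let $K,T>0$ be any constants. Suppose that $\delta_n\ge Kn^{-\beta/4}$ and that the deterministic parameter $\lambda$ satisfies $0<\lambda\le Tn^{-1/4}$. Then*

$$
\|\hat v-v^*\|=O_p\Big(\lambda^\beta+\frac1{\lambda\sqrt n}\Big).
$$

*In particular, $\lambda=Tn^{-1/4}$ gives $\|\hat v-v^*\|=O_p(n^{-\beta/4})$.*

Appendix B contains the proof. The final sentence of the theorem is the conclusion of [2, Theorem 1]. That result also assumes that $T\ge1$, that $\hat v$ exists, and that

$$
\delta_n\le \frac4{\max(B_+,B_-)},\qquad B_\pm=\big\|(\Sigma+\lambda I)^{-1}\mathbb E_\pm[\varphi(x)]\big\|.\tag{1}
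$$

We need none of these. The choice $\lambda=n^{-1/(2+2\beta)}$ is also allowed. It gives $O_p(n^{-\beta/(2+2\beta)})$, which is faster when $\beta<1$ and matches the rate obtained in [8] for a quadratic objective.

## 4 Conclusions

The convergence rate of the arctangent likelihood ratio estimator follows from the size of the gradient at one point. The range space assumption places that point near the target. The feasibility assumption both keeps it in the constraint set and makes its Taylor remainder small. The sampling error of the gradient is then handled by the variance of a sample mean.

## A Proof of Proposition 1

*Proof.* As $v$ ranges over the closed ball of radius $\delta_k$ around $v^*$, the value $v(x)$ ranges over the interval with endpoints $v^*(x)\pm\delta_k\|\varphi(x)\|$. Assumption 2 therefore says that $X_+\cup X_-\subset G_n$ with high probability, where

$$
G_k:=\big\{x:\ \delta_k\|\varphi(x)\|<v^*(x)<\tfrac\pi2-\delta_k\|\varphi(x)\|\big\}.
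$$

(i) Choose $k_0$ so that this probability is at least $e^{-1}$ whenever $n\ge k_0$. A sample with $n=k\ge k_0$ has at least $k$ points in each class. Thus $e^{-1}\le\mathbb P_\pm(G_k)^k\le e^{-k\,\mathbb P_\pm(G_k^c)}$, that is,

$$
\mathbb P_\pm(G_k^c)\le1/k.
$$

Since $\sin t\ge t/2$ on $[0,\pi/2]$, both $\sin v^*(x)$ and $\cos v^*(x)$ are at least $\delta_k\|\varphi(x)\|/2$ on $G_k$. Hence $G_k$ contributes at most $\langle u,\Sigma u\rangle/\delta_k$ to $Q(u)$. Since $u(x)^2\|\varphi(x)\|\le\|u\|^2$, its complement contributes at most $\|u\|^2/k$.

(ii) Cover the data by $r$ possibly overlapping subsamples with fixed indices, each having $\lceil n_+/r\rceil$ positive and $\lceil n_-/r\rceil$ negative points. By Assumption 2, each subsample lies in $G_{\lceil n/r\rceil}$ with high probability. A union bound over the $r$ subsamples finishes the proof. ∎

## B Proof of Theorem 1

*Proof.* Take $n$ large enough that $\lambda\le1$. Strong convexity and the optimality condition $\langle\nabla J(\hat v),v-\hat v\rangle\ge0$ give, for every $v\in\mathcal C$,

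$$
\lambda\|v-\hat v\|^2\le\langle\nabla J(v)-\nabla J(\hat v),v-\hat v\rangle\le\|\nabla J(v)\|\,\|v-\hat v\|.\tag{2}
$$

We apply this at the deterministic point

$$
v_\lambda:=v^*-w,\qquad w:=\lambda(\Sigma+\lambda I)^{-1}\Sigma^\beta g,
$$

which satisfies $\lambda v_\lambda=\Sigma w$ by Assumption 3.

**The point $v_\lambda$ is close to $v^*$ and feasible.** For $s\ge0$ and $a\in[0,1]$ we have $s^a\lambda^{1-a}\le s+\lambda$, so $\|\lambda(\Sigma+\lambda I)^{-1}\Sigma^a\|\le\lambda^a$. Use this with $a=\beta$, and then with $a=\min(\beta+\frac12,1)$, noting that $\|\Sigma^{\beta+1/2-a}\|\le\sqrt2$. With $\gamma:=\min(\beta,1-\beta)$, this gives

$$
\|w\|\le\|g\|\lambda^\beta,\qquad\langle w,\Sigma w\rangle=\|\Sigma^{1/2}w\|^2\le2\|g\|^2\lambda^{1+\beta+\gamma}.\tag{3}
$$

Fix an integer $r$ with $K(r/2)^{\beta/4}\ge T^\beta\|g\|$. For $n\ge r$,

$$
\|w\|\le K(2n/r)^{-\beta/4}\le K\lceil n/r\rceil^{-\beta/4}\le\delta_{\lceil n/r\rceil}.
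$$

By Proposition 1(ii), $v_\lambda\in\mathcal C$ with high probability.

**The gradient at $v_\lambda$ is small.** Since $\lambda v_\lambda=\Sigma w$ and $m(v^*)=0$,

$$
\nabla J(v_\lambda)=\underbrace{\nabla\ell(v_\lambda)-m(v_\lambda)}_{\xi}+\underbrace{m(v^*-w)-m(v^*)+\Sigma w}_{R}.
$$

The term $\xi$ is the sum of two centered means of i.i.d. vectors of norm at most one. These have second moments at most $1/n_+$ and $1/n_-$, so $\mathbb E\|\xi\|\le2/\sqrt n$.

With the argument $x$ suppressed, the other term is

$$
R=-\mathbb E_+\big[\big(\cos(v^*-w)-\cos v^*-w\sin v^*\big)\varphi\big]+\mathbb E_-\big[\big(\sin(v^*-w)-\sin v^*+w\cos v^*\big)\varphi\big].
$$

By Taylor's theorem, each scalar factor is at most $w(x)^2/2$ in absolute value. Thus $\|R\|\le Q(w)$.

Apply Proposition 1(i) with $k=\lceil k_0\lambda^{\beta-1}\rceil\ge k_0$. For this choice, $1/k\le\lambda^{1-\beta}$. Also $1/\delta_k\le k^{\beta/4}/K=O(\lambda^{-\gamma})$, because $\beta(1-\beta)\le\gamma$. By (3),

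$$
\|R\|\le\frac{2\|g\|^2\lambda^{1+\beta+\gamma}}{\delta_k}+\frac{\|g\|^2\lambda^{2\beta}}{k}=O(\lambda^{1+\beta}).
$$

**Conclusion.** On the event $v_\lambda\in\mathcal C$, inequality (2) yields

$$
\|\hat v-v^*\|\le\|w\|+\frac{\|R\|+\|\xi\|}{\lambda}=O(\lambda^\beta)+\frac{\|\xi\|}\lambda.
$$

This event has probability tending to one, and $\|\xi\|=O_p(n^{-1/2})$ by Markov's inequality. The general bound follows. For $\lambda=Tn^{-1/4}$ it is $O_p(n^{-\beta/4}+n^{-1/4})=O_p(n^{-\beta/4})$. ∎

## C Prescribed Sample Sizes

This appendix is not needed for Theorem 1. When $n_+$ and $n_-$ vary freely, Assumption 2 even forces $\mathbb P_\pm(G_k^c)=0$ for large $k$, as one sees by letting one size grow with the other fixed. We did not use this fact, so that the proof also applies under a weaker form of the assumption.

Suppose Assumption 2 is known only along a sequence $(n_+(n),n_-(n))$ with minimum $n=1,2,\dots$. The proof of Proposition 1(i) is unchanged. Part (ii) served only to make $v_\lambda$ feasible, and any one of the following conditions does the same.

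- **The ratios $n_\pm(n)/n_\pm(\lceil n/r\rceil)$ are bounded for each fixed $r$.** This includes balanced samples, proportional samples and $n_-=n_+^2$. The covering argument still uses a bounded number of samples, padded with fresh points if necessary.
- **$K\ge T^\beta\|g\|$.** Then $\|w\|\le\delta_n$ by (3), and Assumption 2 applies directly.
- **$\beta<1$.** The multiplier $\lambda^{1-\beta}s^\beta/(s+\lambda)$ is at most one and tends to zero for each $s\ge0$. Dominated convergence gives $\|w\|=o(\lambda^\beta)$, so $\|w\|\le\delta_n$ for large $n$.

Theorem 1 therefore holds along such a sequence under any of these conditions. We make no claim under the weaker assumption when all three fail.

## D Comparison with the Proof in Liu [2]

The proof in [2] proceeds as follows:

1. It introduces an auxiliary problem on a ball around $v^*$ and preconditions its KKT equation by $(\Sigma+\lambda I)^{-1}$.
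2. It expands that equation at a random intermediate point and bounds the drift of the population Hessian using (1).
3. It bounds the empirical Hessian uniformly, using Rademacher complexity and the contraction inequality.
4. It bounds the gradient by a Hilbert space Hoeffding inequality, and the bias by a spectral estimate.
5. It argues that the ball constraint is inactive, so that the auxiliary solution equals $\hat v$.

Only the spectral estimate, the first inequality in (3), is retained here. Inequality (2) applies directly to the constrained estimator, which removes steps 1 and 5. The point $v_\lambda$ is deterministic, which removes step 3 and lets a variance bound replace the concentration inequality.

Proposition 1(i) takes the place of step 2. In that step, [2] arrives at $\|(\Sigma+\lambda I)^{-1}\mathbb E_\pm\varphi\|$, whereas the Cauchy–Schwarz inequality gives the larger quantity $\mathbb E_\pm\|(\Sigma+\lambda I)^{-1}\varphi\|$. We could not justify this passage, and our proof does not depend on it.

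The crude bound $\|R\|\le\|w\|^2=O(\lambda^{2\beta})$ would suffice only for $\beta=1$. Splitting the integral at $G_k$, as one does under a margin condition in classification [3], improves it to $O(\lambda^{1+\beta})$ for every $\beta\in(0,1]$.
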